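\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,times}

\title{Bases and minimal elements for the analytic digraphs\\ of uncountable Borel chromatic number\\ under injective homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\lec}{\preceq^{\mathrm{inj}}_c}
\newcommand{\leb}{\preceq^{\mathrm{inj}}_B}
\newcommand{\leC}{\preceq^{\mathrm{inj}}_{\mathfrak C}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We compare the analytic digraphs of uncountable Borel chromatic number on Polish spaces by injective continuous, or Borel, homomorphism. We give an explicit basis, made of inverse limits of finite digraphs. We construct continuum many pairwise incompatible minimal digraphs, so that no basis has size less than the continuum, and we prove that there is no antichain basis. The same results hold for graphs. This answers two questions of Kechris and Marks and two questions of Lecomte and Zelen\'y.

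\section{Introduction}

Our descriptive set theoretic notation is that of [K]. A {\bf digraph} on a set $X$ is an irreflexive relation $A$ on $X$, whose elements are called {\bf edges}. We put $s(A):=A\cup A^{-1}$, and call $A$ a {\bf graph} when $A=s(A)$. A {\bf path} of length $r\geq 0$ is a sequence $(x_i)_{i\leq r}$ with $(x_i,x_{i+1})\in A$ for $i<r$, and a {\bf walk} is a path of $s(A)$. Cycles and distances always refer to $s(A)$. A set $D\subseteq X$ is {\bf connected} if any two of its points are joined by a walk inside $D$. We denote by $\partial D$ the set of points outside $D$ having an $s(A)$-neighbor in $D$.

Let $A,B$ be digraphs on Polish spaces $X,Y$. A {\bf homomorphism} from $A$ into $B$ is a map $h:X\to Y$ with $(h\times h)[A]\subseteq B$. We write $A\lec B$ (respectively, $A\leb B$) if there is one which is injective and continuous (respectively, injective and Borel). The digraph $A$ has {\bf countable Borel chromatic number} if it has a Borel homomorphism into $(\omega,\neq)$. We denote by $\UU$ the class of analytic digraphs on Polish spaces which do not, and by $\UU_s$ the class of graphs in $\UU$.

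\head{Example.} Fix sequences $s_n\in 2^n$ such that every element of $2^{<\omega}$ is an initial segment of some $s_n$, and let
$$\GG_0:=\{(s_n0\gamma,s_n1\gamma)\mid n\in\omega\wedge\gamma\in 2^\omega\}.$$
Its finite approximations are the oriented trees $T_n:=\{(s_m0w,s_m1w)\mid m<n\wedge w\in 2^{n-m-1}\}$ on $2^n$. The following result comes from [K-S-T] (see [L1, Theorem 7] for the formulation with digraphs).

\begin{thm}[Kechris, Solecki, Todor\v cevi\'c]\label{KST}
An analytic digraph $A$ on a Polish space is in $\UU$ if and only if there is a continuous homomorphism from $\GG_0$ into $A$.
\end{thm}

It was conjectured in [K-S-T] that the homomorphism can be taken injective, and this was proved there for acyclic graphs and for locally countable graphs. Lecomte refuted the conjecture in [L1]. One is thus led to look for a {\bf basis}, that is, a subclass having a member below each element of the class. An {\bf antichain} is a family of pairwise incomparable elements, and an element is {\bf minimal} if it is below everything that is below it. Two digraphs are {\bf incompatible} if no member of $\UU$ is $\leb$-below both of them.

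The first two questions below are due to Kechris and Marks (Problem 3.39 in the version of [K-Ma] quoted in [L-Z]). The last two are due to Lecomte and Zelen\'y [L-Z]. Here $\mathfrak C\in\{c,B\}$.

\head{Questions.} (1) Does $\UU_s$ have a $\leb$-basis of size less than $2^{\aleph_0}$?

\noindent(2) If it does not, does it have a basis of size continuum made of reasonably simple graphs?

\noindent(3) Does $\UU$ have a $\leC$-basis which is an antichain?

\noindent(4) Does $\UU$ contain a $\leC$-antichain of $2^{\aleph_0}$ minimal digraphs?\medskip

To our knowledge, the best earlier results are those of [L-Z]. That paper exhibits three pairwise incomparable minimal digraphs $\GG_0,\GG_1,\GG_1^{-1}$, and shows that every basis is infinite. It also constructs an antichain of size continuum. As the members of this antichain are direct sums formed from one countable list of digraphs, it does not rule out a countable basis. Finally, [L-Z, Theorem 1.7] shows that certain countable unions of graphs of partial continuous open maps, together with their inverses, form a basis.

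Related questions have been settled for other quasi-orders or other classes. Lecomte and Miller [L-Mi] proved that there is no antichain basis if homomorphisms are replaced with reductions. Continuum many pairwise incompatible graphs are announced in [C-M-Sc-V] for the class of graphs of Borel chromatic number at least three. The analogous problems for continuous $2$-colorings are studied in [L2], whose statements served as models for Theorems \ref{min} and \ref{noanti}.

We answer the four questions. Our basis consists of quotients of $\GG_0$, defined as follows.

\head{Notation.} Let $\DD=(D_n)_{n\in\omega}$, where $D_n\subseteq 2^n$. For $x\in 2^n$ and $\eps\in 2$ we set
$$x*\eps:=x\eps\ \mbox{ if }x\in D_n,\qquad x*\eps:=x0\ \mbox{ if }x\notin D_n.$$
By iteration, this defines $x*w$ for each $w\in 2^{\leq\omega}$. We put $\pi(w):=\emptyset*w$ and
$$X_n:=\pi[2^n],\quad v_n:=\pi(s_n),\quad G_n:=(\pi\times\pi)[T_n],$$
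$$\XX_\DD:=X_\omega:=\pi[2^\omega],\quad \GG_\DD:=G_\omega:=(\pi\times\pi)[\GG_0].$$
For finite $n$, the objects $X_n,v_n,G_n$ depend only on $(D_m)_{m<n}$.

\begin{defi}
We call $\DD$ a {\bf scheme} if $v_n\in D_n\subseteq X_n$ for each $n$. A scheme is {\bf reduced} if each $D_n$ is connected in $G_n$, and either each $D_n$ is closed under $G_n$-predecessors, or each $D_n$ is closed under $G_n$-successors.
\end{defi}

In words, $G_{n+1}$ is obtained by gluing two copies of $G_n$ along $X_n\setminus D_n$ and adding one edge between the two copies of $v_n$. The choice $D_n=2^n$ gives $\GG_0$. The reduced schemes form a compact subset of $\prod_n\mathcal P(2^n)$. We will see that $\XX_\DD$ is a Cantor space, and that $\GG_\DD$ becomes closed when the diagonal is added.

\begin{thm}\label{basis}
Let $A$ be an analytic digraph on a Polish space. Then exactly one of the following holds:

(a) $A$ has countable Borel chromatic number,

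(b) $\GG_\DD\lec A$ for some reduced scheme $\DD$.

\noindent In particular, the graphs $s(\GG_\DD)$, for $\DD$ reduced, form a basis for $\UU_s$.
\end{thm}

Question (2) is informal, and we offer this as a positive answer. The next result answers Question (4) positively and Question (1) negatively.

\begin{thm}\label{min}
Let $k\in\omega$. There is a family $(\mathbb H_S)_{S\subseteq\omega}$ of digraphs given by reduced schemes such that

(a) $\mathbb H_S$ is minimal in $\UU$ and $s(\mathbb H_S)$ is minimal in $\UU_s$, for both $\lec$ and $\leb$,

(b) the graphs $s(\mathbb H_S)$, and hence the digraphs $\mathbb H_S$, are pairwise incompatible,

(c) $s(\mathbb H_S)$ has no odd cycle of length at most $k$.
\end{thm}

However, the minimal elements do not form a basis, and Question (3) has a negative answer.

\begin{thm}\label{noanti}
There is a digraph $\mathbb S$, given by a reduced scheme, with the following property. Let $B\in\UU$ with $B\leb s(\mathbb S)$. Then there are subsets $B_I\in\UU$ of $B$, indexed by the infinite sets $I\subseteq\omega$, increasing with $I$ and symmetric if $B$ is, such that $B_I$ and $B_J$ are incompatible exactly when $I\cap J$ is finite.
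\end{thm}

\begin{cor}\label{answers}
Let $\mathfrak C\in\{c,B\}$. For each of the classes $\UU$ and $\UU_s$, quasi-ordered by $\leC$,

(a) the least size of a basis is $2^{\aleph_0}$,

(b) there are exactly $2^{\aleph_0}$ minimal elements, up to equivalence,

(c) there is no antichain basis.
\end{cor}

We also obtain information on the digraphs for which the conjecture of [K-S-T] is true. Part (a) below extends the acyclic case. By Theorem \ref{min}, it would not be enough to forbid finitely many odd cycles.

\begin{thm}\label{conj}
(a) If $A\in\UU$ and $s(A)$ has no odd cycle, then $\GG_0\lec A$.

(b) The set of reduced schemes $\DD$ with $\GG_0\lec\GG_\DD$ is ${\bf\Sigma}^1_1$-complete.
\end{thm}

The counterexample in [L1], presented there in a form due to Miller, rests on functions satisfying $g_m\circ g_n=g_m$ for $m<n$. In [L-Z], this identity is extended to compositions of a fixed length with increasing indices. We build on this idea, but we allow the indices to come in any order, and we prescribe the set of compositions which absorb the functions of large index. When this set depends only on the relative order of the indices, we get a minimal digraph. When it is modeled on the Schreier family, we get $\mathbb S$. We do not classify all the minimal digraphs.

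Section 2 collects the elementary facts about schemes, and Theorem \ref{basis} is proved in Section 3. The examples are defined in Section 4, and Section 5 contains the construction behind their minimality. The remaining statements are proved in Section 6. Apart from standard facts from [K], the proofs use only Theorem \ref{KST}.

\section{Some basic properties of schemes}

We will use two standard facts. First, if a member of $\UU$ is a finite union of analytic digraphs, then one of them is in $\UU$, since colorings can be multiplied. Second, a Borel map from a Polish space into $2^\omega$ or $(2^\omega)^2$ becomes continuous for some finer Polish topology [K, 13.11], and this change affects neither analyticity nor Borel chromatic numbers.

\head{Notation.} The {\bf level} $\lev(x,y)$ of a pair of distinct binary sequences of the same length is the least $m$ with $x(m)\neq y(m)$. If $A$ is a digraph on a subset of $2^\omega$ and $I\subseteq\omega$, then $A[I]$ is the set of edges of $A$ whose level is in $I$. We call $I$ {\bf dense} if every element of $2^{<\omega}$ is an initial segment of $s_n$ for some $n\in I$. The {\bf lifts} of an edge $(x,y)$ of $G_k$ are the pairs $(x*w,y*w)$, for $w\in 2^{\leq\omega}$.

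\begin{lem}\label{basic}
Let $\DD$ be a scheme, $k<\omega$ and $k\leq n\leq\omega$.

(a) The map $\pi$ is the identity on $X_n$. If $x\in X_k$, then the elements of $X_n$ extending $x$ are the sequences $x*w$ of length $n$, and $x\subseteq v_m$ for infinitely many $m$.

(b) The edges of $G_n$ of level $m$ are the pairs $(v_m*0w,v_m*1w)$ of sequences of length $n$. Thus the lifts of an edge are edges of the same level, and an edge $(x,y)\in G_n$ of level less than $k$ is a lift of $(x|k,y|k)\in G_k$.

(c) The only edge of $G_{k+1}$ of level $k$ is $(v_k0,v_k1)$. Any other edge $(x,y)\in G_{k+1}$ with $x|k,y|k\in D_k$ satisfies $x(k)=y(k)$.

(d) If $(\alpha|m,\beta|m)\in G_m$ for infinitely many $m$, then $(\alpha,\beta)\in\GG_\DD$. The union of $\GG_\DD$ and the diagonal of $\XX_\DD$ is closed, and $\XX_\DD$ is homeomorphic to $2^\omega$.

(e) If $I$ is dense, then $\GG_\DD[I]\in\UU$. In particular, $\GG_\DD\in\UU$.

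(f) If each $D_m$ is closed under predecessors, then at most one edge of $G_n$ of a given level starts at a given vertex.
\end{lem}

\head{Proof.} We have $\pi(yw)=\pi(y)*w$, and $z|i\in D_i$ whenever $z\in X_n$ and $z(i)=1$. Also, $x\subseteq s_m$ implies that $\pi(x)\subseteq v_m$. This gives (a). As $v_m\in D_m$, we have $v_m*\eps=v_m\eps$, which gives (b) and then (c).

(d) Such a pair $(\alpha,\beta)$ is in the closure of the set of edges of level $\lev(\alpha,\beta)$, and this set is compact by (b). The closedness assertion follows. The compact space $\XX_\DD$ is perfect, since each $x\in X_k$ has extensions of the form $v_m0$ and $v_m1$.

(e) The set $\GG_\DD[I]$ is $\sigma$-compact, and $\pi$ is a continuous homomorphism from $\GG_0[I]$ into it. A Borel $\omega$-coloring of $\GG_0[I]$ would have a color class comeager in some $N_{s_m}$ with $m\in I$. This class would contain both $s_m0\gamma$ and $s_m1\gamma$ for some $\gamma$, which is impossible.

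(f) We argue by induction on finite $n$; the case $n=\omega$ follows by restriction. Let $(x*\eps,y*\eps)$ and $(x'*\eps',y'*\eps')$ be edges of $G_{n+1}$ with the same origin and the same level $m<n$. Then $x=x'$, so $y=y'$. Either $x\in D_n$ and $\eps=\eps'$, or $x\notin D_n$ and so $y\notin D_n$. In both cases $y*\eps=y*\eps'$.\qed

\head{Notation.} The {\bf word} of a path $p$ of $G_n$ is the sequence of the levels of its edges. Restricting the vertices of $p$ to $k$ and deleting repetitions gives a path $p|k$ of $G_k$, whose word is obtained by deleting the letters $\geq k$. We restrict walks in the same way. If $n$ is finite, then replacing each vertex $x$ of $p$ with $x*w$ gives a path $p*w$ with the same word as $p$.

Edges increase the lexicographic order, so a path cannot visit a vertex twice. By considering $p|(m+1)$, we see that a letter $m$ occurs at most once in the word of $p$. In the situation of Lemma \ref{basic}(f), a path is determined by its first vertex and its word.\medskip

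All our embeddings will be built with the next two lemmas. Primes denote the objects associated with a second scheme $\DD'$, and $x*w$ is computed in the scheme to which $x$ belongs.

\begin{lem}\label{step}
Let $\psi$ be an injective homomorphism from $G_l$ into $G'_n$ such that $\psi(v_l)=v'_n$, $\psi[D_l]\subseteq D'_n$ and $\psi[\partial D_l]\cap D'_n=\emptyset$. Then $\psi^+(x\eps):=\psi(x)\eps$ defines an injective homomorphism from $G_{l+1}$ into $G'_{n+1}$. It sends $(v_l0,v_l1)$ to $(v'_n0,v'_n1)$, and each lift of an edge $(x,y)\in G_l$ to a lift of $(\psi(x),\psi(y))$.
\end{lem}

\head{Proof.} If $x\eps\in X_{l+1}$, then $\eps=0$ or $x\in D_l$, so $\psi(x)\eps\in X'_{n+1}$. Injectivity is clear, and so is the assertion about $(v_l0,v_l1)$. Let $(x,y)\in G_l$. If $\eps=0$ or $x,y\notin D_l$, then $(x*\eps,y*\eps)=(x0,y0)$ is sent to $(\psi(x)*0,\psi(y)*0)$. Otherwise $x,y\in D_l\cup\partial D_l$, and each $z$ in this set satisfies $\psi^+(z*\eps)=\psi(z)*\eps$.\qed

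\begin{lem}\label{limit}
Let $(j_l)$ be a strictly increasing sequence of natural numbers, and let $\phi_l$ be injective homomorphisms from $G_l$ into $G'_{j_l}$ with $\phi_l(x)\subseteq\phi_{l+1}(x\eps)$ whenever $x\eps\in X_{l+1}$. Then $\GG_\DD\lec\GG_{\DD'}$.
\end{lem}

\head{Proof.} The map $\alpha\mapsto\bigcup_l\phi_l(\alpha|l)$ is continuous and injective. It is a homomorphism by Lemma \ref{basic}(b) and (d).\qed

\section{The basis}

\head{Notation.} Given finite binary sequences $a_l,b_l$, we set $\sigma_0(\emptyset):=\emptyset$, $\sigma_{l+1}(x\eps):=\sigma_l(x)a_l\eps b_l$ for $x\in 2^l$, and $\sigma(\alpha):=\bigcup_l\sigma_l(\alpha|l)$. We will always choose $a_l$ so that $\sigma_l(s_l)a_l=s_{n_l}$ for some $n_l$, which can be taken arbitrarily large. Then $\sigma$ is a continuous homomorphism from $\GG_0$ into itself. It sends each edge of level $l$ to an edge of the form $(s_{n_l}0b_l\gamma,s_{n_l}1b_l\gamma)$.

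\begin{lem}\label{scheme}
If $A\in\UU$, then $\GG_\DD\lec A$ for some scheme $\DD$.
\end{lem}

\head{Proof.} Let $h$ be a continuous homomorphism from $\GG_0$ into $A$. We choose $a_l,b_l,D_l$ inductively so that, for $x,y\in 2^l$,

(i) if $\pi(x)=\pi(y)$, then $h(\sigma_l(x)\gamma)=h(\sigma_l(y)\gamma)$ for all $\gamma\in 2^\omega$,

(ii) if $\pi(x)\neq\pi(y)$, then $h[N_{\sigma_l(x)}]\cap h[N_{\sigma_l(y)}]=\emptyset$.

\noindent Assume that this holds for $l$, and choose $a_l$ as above. For $x\in 2^l$, the set
$$F_x:=\{\gamma\in 2^\omega\mid h(\sigma_l(x)a_l0\gamma)=h(\sigma_l(x)a_l1\gamma)\}$$
depends only on $\pi(x)$, by (i). Moreover, $F_{s_l}=\emptyset$ because $A$ is irreflexive. If $N_b\not\subseteq F_x$, then by continuity $b$ has an extension $b'$ such that $h[N_{\sigma_l(x)a_l0b'}]$ and $h[N_{\sigma_l(x)a_l1b'}]$ are disjoint. Treating the $x$'s one after the other, we find $b_l$ such that, for each $x$, either $N_{b_l}\subseteq F_x$, or $h[N_{\sigma_l(x)a_l0b_l}]\cap h[N_{\sigma_l(x)a_l1b_l}]=\emptyset$. We set
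$$D_l:=\{\pi(x)\mid x\in 2^l\wedge N_{b_l}\not\subseteq F_x\},$$
so that $v_l\in D_l\subseteq X_l$. Now $\pi(x\eps)=\pi(y\delta)$ holds exactly when $\pi(x)=\pi(y)$ and either $\eps=\delta$ or $\pi(x)\notin D_l$. So (i) and (ii) hold for $l+1$.

By (i), (ii) and continuity, $h(\sigma(\alpha))=h(\sigma(\beta))$ if and only if $\pi(\alpha)=\pi(\beta)$. Thus the restriction $g$ of $h\circ\sigma$ to $\XX_\DD$ is injective and satisfies $g\circ\pi=h\circ\sigma$. In particular, $g$ is a continuous homomorphism from $\GG_\DD$ into $A$.\qed

\head{Proof of Theorem \ref{basis}.} By Lemma \ref{basic}(e), (a) and (b) are exclusive. By Lemma \ref{scheme}, it is enough to find, for a given scheme $\DD'$, a reduced scheme $\DD$ with $\GG_\DD\lec\GG_{\DD'}$. In this proof all lifts are finite. We say that an edge of some $G'_k$ has

- {\bf type 0} if each of its lifts $(x,y)\in G'_n$ satisfies $y\in D'_n\Rightarrow x\in D'_n$,

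- {\bf type 1} if each of its lifts $(x,y)\in G'_n$ satisfies $x\in D'_n\Rightarrow y\in D'_n$,

- {\bf type 2} if none of its lifts has type 0 or type 1.

\noindent Each type is inherited by lifts, and every edge has a lift which has a type. So we can choose $w_n\in 2^{<\omega}$ and $i_n<3$ such that $(v'_n*0w_n,v'_n*1w_n)$ has type $i_n$.

Let $Z:=\bigcup_{k<\omega}X'_k$. There are $i<3$ and $z\in Z$ such that every extension of $z$ in $Z$ has an extension $v'_n$ with $i_n=i$. Otherwise, three successive extensions would give an element of $Z$ extended by no $v'_n$.

We construct $\DD$, and maps $\phi_l$ as in Lemma \ref{limit} which send every edge to an edge of type $i$. We start with $\phi_0(\emptyset):=z$. Given $\phi_l$, we choose $n,w$ with $i_n=i$ and $\phi_l(v_l)*w=v'_n$, and we set $\psi(x):=\phi_l(x)*w$.

\head{Case 1.} $i<2$.

The set $\psi^{-1}(D'_n)$ contains $v_l$. It is closed under predecessors if $i=0$, and under successors if $i=1$. Let $D_l$ be the connected component of $v_l$ in this set, which has the same closure property. Lemma \ref{step} applies, and $\phi_{l+1}(x):=\psi^+(x)*w_n$ is as required.

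\head{Case 2.} $i=2$.

Here we always take $D_l:=2^l$, so that $G_{l+1}=T_{l+1}$. The formula $\chi(x\eps):=\psi(x)*\eps w_n$ defines a homomorphism on $T_{l+1}$ sending every edge to an edge of type 2. It remains to make it injective.

Assume that $x\neq y$ and $\chi(x)=\chi(y)$. Let $y'$ be the neighbor of $y$ in the direction of $x$, in the tree $s(T_{l+1})$. The edge between $\chi(y')$ and $\chi(y)$ has neither type 0 nor type 1. So, whatever its orientation, there are $a\in 2^{<\omega}$ and $m$ with $\chi(y)*a\in D'_m$ and $\chi(y')*a\in X'_m\setminus D'_m$. Removing the edge between $y$ and $y'$ cuts the tree into two parts. We replace $\chi(e)$ with $\chi(e)*a1$ for $e$ in the part containing $y$, and with $\chi(e)*a0$ for $e$ in the other part.

As $\chi(y')*a0=\chi(y')*a1$, every edge is now sent to a lift of its former image. Distinct values remain distinct, and $x,y$ now have distinct values. After finitely many such steps, we obtain $\phi_{l+1}$.

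\medskip In both cases $\DD$ is reduced, and Lemma \ref{limit} applies.\qed

\section{The digraphs associated with ideals of words}

A {\bf word} is a finite injective sequence of natural numbers, and a {\bf factor} of a word is a block of consecutive letters of it.

\begin{defi}
An {\bf ideal} is a set $P$ of nonempty words which contains every word having a factor in $P$. It is {\bf invariant} if the membership of a word in $P$ depends only on the relative order of its letters.
\end{defi}

\head{Notation.} Let $P$ be an ideal. A path is {\bf heavy} if its word is in $P$, and {\bf light} otherwise. We define a scheme $\DD^P$ inductively. Given $G_n$, we let

- $C_n$ be the set of last vertices of the heavy paths of $G_n$ starting at $v_n$,

- $D_n$ be the connected component of $v_n$ in $X_n\setminus C_n$.

\noindent This makes sense, since the only path from $v_n$ to itself has an empty word. As $C_n$ is closed under successors, $D_n$ is closed under predecessors. Thus $\DD^P$ is a reduced scheme to which Lemma \ref{basic}(f) applies. Note also that $\partial D_n\subseteq C_n$. We write $\GG^P$ for $\GG_{\DD^P}$. For example, $\GG^\emptyset=\GG_0$.

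\begin{lem}\label{unique}
Let $n\in\omega$.

(a) A light path of $G_n$ is the only path with the same first and last vertices.

(b) A light path of $G_n$ starting at $v_n$ stays in $D_n$.
\end{lem}

\head{Proof.} For each $n$, (b) follows from (a). Indeed, the initial segments of such a path are light, so none of its vertices is in $C_n$.

We prove (a) by induction, the case $n=0$ being trivial. Let $p,q$ be paths of $G_{n+1}$ from $x$ to $y$, with $p$ light. It is enough to show that they have the same word. If the letter $n$ does not occur in the word of $p$, then $p|n$ is light, so that $q|n=p|n$. This settles the case where $n$ occurs in neither word.

So assume that $n$ occurs in at least one of the two words. If it occurs in that of $p$, then the part of $p$ following the edge of level $n$ restricts to a light path from $v_n$ to $y|n$. If it occurs only in that of $q$, then the corresponding part of $q$ restricts to a final segment of $q|n=p|n$, which is again a light path from $v_n$ to $y|n$. In both cases $y|n\in D_n$, by (b). As $D_n$ is closed under predecessors, $p|n$ and $q|n$ stay in $D_n$.

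By Lemma \ref{basic}(c), each of $p,q$ therefore uses the edge of level $n$ if and only if $x(n)\neq y(n)$. So both use it. The parts of $p$ before and after this edge restrict to light paths, from $x|n$ to $v_n$ and from $v_n$ to $y|n$. By the induction assumption, the corresponding parts of $q$ have the same restrictions. Thus $p$ and $q$ have the same word.\qed

The next lemma shows how $P$ can be read off from $\GG^P$.

\begin{lem}\label{read}
Let $(\alpha_0,\alpha_1)\in\GG^P$ have level $n$. Let $p_0,p_1$ be paths of $\GG^P$ starting at $\alpha_0,\alpha_1$ and having the same word $t$, whose letters are less than $n$. Then $p_0$ and $p_1$ end at the same point if and only if $t\in P$.
\end{lem}

\head{Proof.} Write $\alpha_\eps=v_n*\eps\gamma$. The path $p:=p_0|n$ starts at $v_n$ and has word $t$. Let $y$ be its last vertex. By Lemma \ref{basic}(f), $p_\eps=p*\eps\gamma$, so $p_\eps$ ends at $y*\eps\gamma$. These two points are equal if and only if $y\notin D_n$. If $t\in P$, then $y\in C_n$. Otherwise $y\in D_n$, by Lemma \ref{unique}(b).\qed

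\begin{lem}\label{girth}
If all the words in $P$ have length at least $k$, then $s(\GG^P)$ has no odd cycle of length at most $2k$.
\end{lem}

\head{Proof.} We first show, by induction on $n$, that the endpoints of a path of $G_n$ of length $r$ are at distance at least $\min(r,k)$. Note a consequence of this statement for $n$:

$(\star)$ if $G_n$ has a path from $x$ to $v_n$, then any walk which starts at $x$ and leaves $D_n$ has length at least $k$.

\noindent Indeed, $x\in D_n$, so the walk meets $\partial D_n\subseteq C_n$. Each point of $C_n$ is reached from $x$ by a path of length at least $k$.

Let $p$ be a path of $G_{n+1}$ of length $r$ from $x$ to $y$, and $W$ be a walk from $x$ to $y$. If $p$ does not use the edge of level $n$, then we apply the induction assumption to $p|n$. So assume that it does, with $r_0$ edges before and $r_1$ edges after it. If $W|n$ leaves $D_n$, then $(\star)$ applies. Otherwise $y|n\in D_n$, so $p|n$ stays in $D_n$. By Lemma \ref{basic}(c), $x(n)\neq y(n)$ and $W$ uses the edge of level $n$. Its length is then at least $\min(r_0,k)+1+\min(r_1,k)\geq\min(r,k)$.

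Now assume that the lemma fails. Then there is a least $n$ such that $s(G_{n+1})$ has an odd cycle of length at most $2k$. This cycle uses the edge of level $n$, since otherwise it would restrict to an odd closed walk of $G_n$ of the same length. The rest of the cycle joins $v_n1$ to $v_n0$, so its restriction leaves $D_n$ by Lemma \ref{basic}(c). By $(\star)$, the cycle has length at least $2k+1$, a contradiction.\qed

\section{The main construction}

If $P$ is an ideal and $\lambda:\omega\to\omega$ is strictly increasing, then $\lambda^{-1}P:=\{t\mid\lambda\circ t\in P\}$ is an ideal. It is equal to $P$ if $P$ is invariant.

\begin{thm}\label{main}
Let $P$ be an ideal, $B\in\UU$, and $u$ be an injective Borel homomorphism from $B$ into $\GG^P$. Then there is a strictly increasing $\lambda:\omega\to\omega$, whose values are levels of edges in $(u\times u)[B]$, such that $\GG^{\lambda^{-1}P}\lec B$.
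\end{thm}

\head{Notation.} In this section, the objects associated with $P$ carry the superscript $P$, while $X_l,G_l,v_l,C_l,D_l$ are associated with $\lambda^{-1}P$. The latter depend only on $\lambda|l$, since the edges of $G_l$ have levels less than $l$. So $\lambda$ can be chosen along the way. Given $\lambda|l$ and $k\leq\omega$, we call $\theta:X_l\to X^P_k$ {\bf faithful} if

(i) $\theta$ sends each edge of $G_l$ of level $m$ to an edge of $G^P_k$ of level $\lambda(m)$,

(ii) whenever $G^P_k$ has a path from $\theta(x)$ to $\theta(y)$, $G_l$ has a path from $x$ to $y$.

\noindent By (i), $\lambda(m)<k$ for $m<l$. If $\theta$ is faithful and $k\leq k'\leq\omega$, then any homomorphism $\theta'$ from $G_l$ into $G^P_{k'}$ with $\theta(x)\subseteq\theta'(x)$ for all $x$ is faithful, because paths can be restricted.

\begin{lem}\label{key}
Let $k<\omega$ and $\theta:X_l\to X^P_k$ be faithful. Let $\theta_0,\theta_1$ be homomorphisms from $G_l$ into $\GG^P$ with $\theta(x)\subseteq\theta_\eps(x)$ for all $x,\eps$. Assume that $(\theta_0(v_l),\theta_1(v_l))$ is an edge of $\GG^P$, and let $n\geq k$ be its level. Then

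(a) $\theta_0(x)=\theta_1(x)$ for $x\in\partial D_l$,

(b) $\theta_\eps(x)|n\in D^P_n$ and $\theta_\eps(x)(n)=\eps$ for $x\in D_l$,

(c) if we set $\lambda(l):=n$, then $\theta^+(x\eps):=\theta_\eps(x)|(n+1)$ defines a faithful map on $X_{l+1}$.
\end{lem}

\head{Proof.} (a) As $x\in C_l$, there is a path from $v_l$ to $x$ whose word $t$ satisfies $\lambda\circ t\in P$. Its images under $\theta_0$ and $\theta_1$ have the word $\lambda\circ t$, whose letters are less than $n$. We apply Lemma \ref{read}.

(b) The map $\eta:x\mapsto\theta_\eps(x)|n$ is faithful and sends $v_l$ to $v^P_n$. Assume that $\eta(x)\in C^P_n$. By (ii), there is a path $p$ from $v_l$ to $x$. Its image under $\eta$ has the same endpoints as a heavy path, so it is heavy by Lemma \ref{unique}(a). This means that the word of $p$ is in $\lambda^{-1}P$, and so $x\in C_l$.

Consequently, $\eta[D_l]$ is a connected set which contains $v^P_n$ and avoids $C^P_n$. It is therefore contained in $D^P_n$. By Lemma \ref{basic}(c), $\theta_\eps(x)(n)$ is constant for $x$ in the connected set $D_l$, and its value at $v_l$ is $\eps$.

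(c) The edge $(v_l0,v_l1)$ is sent to $(v^P_n0,v^P_n1)$. Let $(x,y)\in G_l$. If $\eps=0$ or $x,y\notin D_l$, then $(x*\eps,y*\eps)$ is sent to the restriction of $(\theta_0(x),\theta_0(y))$. Otherwise $x,y\in D_l\cup\partial D_l$, and by (a) it is sent to the restriction of $(\theta_1(x),\theta_1(y))$. This proves (i).

For (ii), let $q$ be a path from $\theta^+(x\eps)$ to $\theta^+(y\delta)$. As $q|k$ goes from $\theta(x)$ to $\theta(y)$, there is a path $p$ from $x$ to $y$. The path $p*\eps$ goes from $x\eps$ to $y*\eps$, so we are done unless $y\in D_l$ and $\eps\neq\delta$.

In that case $x\in D_l$ too. By (b), $q|n$ ends in $D^P_n$, and hence stays in $D^P_n$. By (b) again, the coordinate $n$ is $\eps$ at the beginning of $q$ and $\delta$ at its end. So $q$ uses the edge $(v^P_n0,v^P_n1)$, and $(\eps,\delta)=(0,1)$. We restrict to $k$ the parts of $q$ before and after this edge. As $v^P_n|k=\theta(v_l)$, we get paths $p_0$ from $x$ to $v_l$ and $p_1$ from $v_l$ to $y$. Then $p_0*0$, followed by $(v_l0,v_l1)$ and by $p_1*1$, goes from $x0$ to $y1$.\qed

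\head{Proof of Theorem \ref{main}.} Refining the topology, we may assume that $u$ is continuous. Lemma \ref{scheme} gives a scheme $\DD'$ and an injective continuous homomorphism $g'$ from $\GG_{\DD'}$ into $B$. Put $g:=u\circ g'$. It is enough to find a suitable $\lambda$ with $\GG^{\lambda^{-1}P}\lec\GG_{\DD'}$.

We construct inductively $\lambda|l$, maps $\phi_l:X_l\to X'_{j_l}$ as in Lemma \ref{limit}, and faithful maps $\rho_l:X_l\to X^P_{k_l}$ with $k_l$ finite, such that
$$g[\XX_{\DD'}\cap N_{\phi_l(x)}]\subseteq N_{\rho_l(x)}\quad\mbox{for all }x\in X_l.\eqno(\dagger)$$
We start with $\phi_0(\emptyset):=\rho_0(\emptyset):=\emptyset$. Given the objects at stage $l$, we choose $m,w$ with $\phi_l(v_l)*w=v'_m$, and we set
$$\psi(x):=\phi_l(x)*w,\qquad\theta_\eps(x):=g\big(\psi(x)*\eps 0^\infty\big).$$
By $(\dagger)$, Lemma \ref{key} applies to $\theta:=\rho_l$, $\theta_0$ and $\theta_1$. We let $\lambda(l)$ be the level of the edge $(\theta_0(v_l),\theta_1(v_l))$, which is in $(u\times u)[B]$, and we set $\rho_{l+1}:=\theta^+$.

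As $g$ is injective, $\theta_0(x)\neq\theta_1(x)$ holds exactly when $\psi(x)\in D'_m$. So Lemma \ref{key}(a) and (b) show that $\psi[\partial D_l]\cap D'_m=\emptyset$ and $\psi[D_l]\subseteq D'_m$. Lemma \ref{step} now provides the injective homomorphism $\psi^+$. For $x\eps\in X_{l+1}$ we have
$$g\big(\psi^+(x\eps)0^\infty\big)=\theta_\eps(x)\supseteq\rho_{l+1}(x\eps).$$
By the continuity of $g$, the map $\phi_{l+1}(x\eps):=\psi^+(x\eps)0^r$ satisfies $(\dagger)$ if $r$ is large enough. This completes the construction, and Lemma \ref{limit} applies.\qed

\begin{cor}\label{minimal}
If $P$ is an invariant ideal, then $\GG^P$ is minimal in $\UU$ and $s(\GG^P)$ is minimal in $\UU_s$, for both $\lec$ and $\leb$.
\end{cor}

\head{Proof.} For $\GG^P$, this is immediate from Theorem \ref{main}. Let $u$ be an injective Borel homomorphism from $G\in\UU_s$ into $s(\GG^P)$, and $B:=G\cap(u\times u)^{-1}(\GG^P)$. As $s(B)=G$, we have $B\in\UU$. Thus $\GG^P\lec B$, and $s(\GG^P)\lec G$.\qed

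\head{Remark.} The edges of $\GG^P$ of level $m$ form the graph of a continuous open map $f_m$ with clopen domain and range. If $P$ is the set of all nonempty words, then Lemma \ref{read} gives $f_m\circ f_n=f_m$ for $m<n$, wherever both sides are defined. In this case $\GG_1\lec\GG^P$ by [L-Z, Theorem 1.8], so $\GG^P$ is equivalent to $\GG_1$.

\section{The structure of $\leC$}

We call a word {\bf realized} if it is the word of a path of some $T_m$.

\begin{lem}\label{realized}
(a) Every word is order isomorphic to a realized word.

(b) Every $m\in\omega$ is the first term of a strictly increasing infinite sequence whose finite initial segments are all realized.
\end{lem}

\head{Proof.} Assume that a concatenation $tt'$ is the word of a path $(x_i)_{i\leq r}$ of $T_m$, and let $j:=|t|$. For infinitely many $n$ we can write $s_n=x_jw$. Then $(x_0w0,\ldots,x_jw0,x_jw1,\ldots,x_rw1)$ is a path of $T_{n+1}$, whose word is $tnt'$. So a new largest letter can be inserted anywhere in a realized word. As the empty word and the one-letter words are realized, (a) and (b) follow by induction.\qed

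\begin{lem}\label{levels}
Let $B\in\UU$ be a digraph on $Y$, and $u_0,u_1:Y\to 2^\omega$ be Borel injections. Then there are a continuous homomorphism $h$ from $\GG_0$ into $B$ and strictly increasing maps $\lambda_0,\lambda_1:\omega\to\omega$ such that $u_i\circ h$ sends each edge of level $l$ to a pair of level $\lambda_i(l)$.
\end{lem}

\head{Proof.} We may assume that $u_0,u_1$ are continuous. Let $h'$ be given by Theorem \ref{KST}, and $g_i:=u_i\circ h'$. We take $h:=h'\circ\sigma$, with $\sigma$ as in Section 3. If $l>0$, then by uniform continuity we can choose $n_l$ so large that the first $\lambda_i(l-1)+1$ coordinates of $g_i$ are constant on $N_{s_{n_l}}$, for both $i$. The points $g_i(s_{n_l}0\gamma)$ and $g_i(s_{n_l}1\gamma)$ are distinct. So we can choose $b_l$ such that, for both $i$, the level of $\big(g_i(s_{n_l}0b_l\gamma),g_i(s_{n_l}1b_l\gamma)\big)$ does not depend on $\gamma$. We call this level $\lambda_i(l)$.\qed

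The next lemma compares the identities satisfied by two examples along a common lower bound, as is done in the proof of [L-Z, Theorem 7.1].

\begin{lem}\label{compare}
Let $P,Q$ be ideals and $J_0,J_1\subseteq\omega$. Assume that $s(\GG^P[J_0])$ and $s(\GG^Q[J_1])$ are compatible. Then there are strictly increasing maps $\lambda_i:\omega\to J_i$ such that one of the following holds:

(a) $\lambda_0\circ t\in P\Leftrightarrow\lambda_1\circ t\in Q$, for every realized word $t$,

(b) $\lambda_0\circ t\notin P$, for every realized word $t$.
\end{lem}

\head{Proof.} Let $B\in\UU$ be a common lower bound, with witnesses $u_0,u_1$. We split $B$ into four analytic pieces, according to whether $u_0$ and $u_1$ preserve or reverse the orientation of an edge. Replacing $B$ with one of these pieces or with its inverse, we may assume that $u_0$ is a homomorphism into $\GG^P$, and that $u_1$ is a homomorphism into $\GG^Q$ or into $(\GG^Q)^{-1}$. Let $h,\lambda_0,\lambda_1$ be given by Lemma \ref{levels}, and $g_i:=u_i\circ h$. Note that $\lambda_i$ takes values in $J_i$, and that $g_0,g_1$ identify the same pairs of points.

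Let $t$ be the word of a path $(x_j)_{j\leq r}$ of $T_m$. Choose $n,w$ with $s_n=x_0w$, and put $\alpha^\eps_j:=x_jw\eps 0^\infty$. Then $(\alpha^0_0,\alpha^1_0)$ is an edge of $\GG_0$ of level $n\geq m$, and each $(\alpha^\eps_j)_{j\leq r}$ is a path of $\GG_0$ with word $t$. By Lemma \ref{read},
$$\lambda_0\circ t\in P\ \Leftrightarrow\ g_0(\alpha^0_r)=g_0(\alpha^1_r)\ \Leftrightarrow\ g_1(\alpha^0_r)=g_1(\alpha^1_r).$$
If $u_1$ maps into $\GG^Q$, then the last condition is equivalent to $\lambda_1\circ t\in Q$, and (a) holds.

Otherwise, the two sequences $\big(g_1(\alpha^\eps_r),\ldots,g_1(\alpha^\eps_0)\big)$ are paths of $\GG^Q$ with the same word and with different last vertices. By Lemma \ref{basic}(f), their first vertices are different. So (b) holds.\qed

\head{Proof of Theorem \ref{min}.} Say that a word $(a_0,\ldots,a_{j+2})$ has {\bf shape} $j$ if
$$a_0>a_1<a_2<\cdots<a_{j+1}>a_{j+2},$$
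that is, if its only descents are its first and last steps. No proper factor of such a word has a shape. Let $P_S$ be the set of words having a factor of shape $k+j$ for some $j\in S$. This is an invariant ideal, and a word of shape $k+j$ is in $P_S$ if and only if $j\in S$.

We set $\mathbb H_S:=\GG^{P_S}$. Then (a) follows from Corollary \ref{minimal}, and (c) from Lemma \ref{girth}. For (b), let $S\neq S'$, say $j\in S\setminus S'$. Lemma \ref{realized}(a) gives a realized word $t$ of shape $k+j$. For every strictly increasing $\lambda$, we have $\lambda\circ t\in P_S\setminus P_{S'}$. So both alternatives of Lemma \ref{compare} fail for $P:=P_S$ and $Q:=P_{S'}$.\qed

\head{Proof of Theorem \ref{noanti}.} Let $P$ be the ideal of words having a nonempty factor $t$ with $t(0)<|t|$, and let $\mathbb S:=\GG^P$. Note that a nonempty increasing word $t$ is in $P$ if and only if $t(0)<|t|$.

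\head{Claim.} {\it If $J_0\cap J_1$ is finite, then $s(\mathbb S[J_0])$ and $s(\mathbb S[J_1])$ are incompatible.}\medskip

Otherwise, Lemma \ref{compare} with $Q:=P$ gives $\lambda_0,\lambda_1$. Fix $m\in\omega$. For each $r\geq 1$, Lemma \ref{realized}(b) provides a realized increasing word $t$ of length $r$ starting with $m$, and
$$\lambda_i\circ t\in P\Leftrightarrow\lambda_i(m)<r.$$
Taking $r$ large shows that alternative (b) fails. So (a) holds, and letting $r$ vary gives $\lambda_0(m)=\lambda_1(m)$. Thus $J_0\cap J_1$ contains the infinite set $\lambda_0[\omega]$.\hfill$\diamond$\medskip

Let $u$ witness that $B\leb s(\mathbb S)$. Lemma \ref{levels}, with $u_0=u_1=u$, gives $h$ and $\lambda:=\lambda_0$. We choose pairwise disjoint finite sets $F_j\subseteq\omega$ such that each element of $2^j$ is an initial segment of $s_n$ for some $n\in F_j$. If $I$ is infinite, then $F_I:=\bigcup_{j\in I}F_j$ is dense. We set
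$$B_I:=\big\{(x,y)\in B\mid\lev(u(x),u(y))\in\lambda[F_I]\big\}.$$
These sets are analytic, increase with $I$, and are symmetric if $B$ is. As $h$ is a homomorphism from $\GG_0[F_I]$ into $B_I$, we have $B_I\in\UU$.

If $I\cap J$ is infinite, then $B_{I\cap J}$ is below $B_I$ and $B_J$. If $I\cap J$ is finite, then so is $\lambda[F_I]\cap\lambda[F_J]$. The claim then shows that $B_I$ and $B_J$ are incompatible, since $u$ sends $B_I$ into $s(\mathbb S[\lambda[F_I]])$, and similarly for $J$.\qed

\head{Proof of Corollary \ref{answers}.} Theorem \ref{basis} gives a basis of size at most $2^{\aleph_0}$, and every minimal element is equivalent to a member of it. This gives the upper bounds in (a) and (b). The lower bounds follow from Theorem \ref{min}, since a member of a basis cannot be below two incompatible digraphs.

For (c), note that each member $B$ of an antichain basis is minimal. Indeed, anything below $B$ is above a member of the basis, and this member must be $B$. Now some member $B$ would be below $s(\mathbb S)$. By minimality it would be below all the digraphs $B_I$ given by Theorem \ref{noanti}, and two of these are incompatible.\qed

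\head{Proof of Theorem \ref{conj}.} (a) Lemma \ref{scheme} gives a scheme $\DD$ with $\GG_\DD\lec A$. Assume that there is $y\in X_n\setminus D_n$. As $G_n$ is a quotient of $T_n$, there is a walk from $v_n$ to $y$, say of length $r$. Its two lifts to $G_{n+1}$ join $v_n0$ and $v_n1$ to the same vertex $y0$. Together with $(v_n0,v_n1)$, they form a closed walk of length $2r+1$. The map $x\mapsto x0^\infty$ carries it into $\GG_\DD$, so $s(A)$ has an odd cycle, which is not the case. Thus $D_n=X_n$ for all $n$, and $\GG_\DD=\GG_0$.

(b) Consider the pairs $(\DD,g)$, where $g:2^\omega\to 2^\omega$ is continuous. The injectivity of $g$ is a $G_\delta$ condition. The condition that $g$ maps into $\XX_\DD$ and sends each edge of $\GG_0$ to an edge of $\GG_\DD$ or to the diagonal is closed. So our set is analytic.

For a tree $R$ on $\omega$, let $P_R$ be the ideal of words having a nonempty increasing factor $t$ such that no element of $R$ of length $|t|$ is coordinatewise at most $t$. Whether a given word is in $P_R$ depends on finitely many nodes, so $R\mapsto\DD^{P_R}$ is continuous. It remains to see that $\GG_0\lec\GG^{P_R}$ if and only if $R$ has an infinite branch.

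Let $\beta$ be a branch of $R$. Choose a dense set $I=\{i_0<i_1<\cdots\}$ with $i_j\geq\beta(j)$ for all $j$. No word with letters in $I$ is in $P_R$. Theorem \ref{main}, applied to $B:=\GG^{P_R}[I]$ and the identity map, gives $\lambda$ with values in $I$. Then $\lambda^{-1}P_R=\emptyset$, so that $\GG_0\lec B$.

Conversely, assume that $\GG_0\lec\GG^{P_R}$. We apply Lemma \ref{compare} to $P:=P_R$ and $Q:=\emptyset$. In both alternatives, $\lambda_0\circ t\notin P_R$ for every realized word $t$. Let $\tau$ be an infinite sequence given by Lemma \ref{realized}(b). Then $R$ has elements of every length which are coordinatewise below $\lambda_0\circ\tau$. By K\"onig's lemma, $R$ has an infinite branch.\qed

\section{References}

\noindent[C-M-Sc-V]\ R. Carroy, B. D. Miller, D. Schrittesser and Z. Vidny\'anszky, {\it Minimal definable graphs with no definable two-colorings}, research announcement

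\noindent[K]\ A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer-Verlag, 1995

\noindent[K-Ma]\ A. S. Kechris and A. S. Marks, {\it Descriptive graph combinatorics}, preprint

\noindent[K-S-T]\ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, {\it Borel chromatic numbers}, Adv. Math. 141 (1999), 1--44

\noindent[L1]\ D. Lecomte, {\it On minimal non-potentially closed subsets of the plane}, Topology Appl. 154 (2007), 241--262

\noindent[L2]\ D. Lecomte, {\it Continuous 2-colorings and topological dynamics}, arXiv:2307.00851

\noindent[L-Mi]\ D. Lecomte and B. D. Miller, {\it Basis theorems for non-potentially closed sets and graphs of uncountable Borel chromatic number}, J. Math. Log. 8 (2008)

\noindent[L-Z]\ D. Lecomte and M. Zelen\'y, {\it Analytic digraphs of uncountable Borel chromatic number under injective definable homomorphism}, arXiv:1811.04738

\end{document}
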